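\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\h}{\mathscr H}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\md}{Mod}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title{Rectifiability of removable sets on metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact planar set is removable for continuous $W^{1,2}$ functions if and only if some quasiconformal map of the plane onto a metric surface sends it to a set of $\sigma$-finite length. The map can be chosen $1$-quasiconformal and the image countably rectifiable. Together with the recently announced equivalence of Sobolev and conformal removability, this characterizes $CH$-removable sets and answers a question of Ntalampekos. We also determine the geometric quasiconformal dimension of every compact planar set. It is $0$ for $S$-removable sets, $2$ for sets of positive area, and $1$ in all other cases.
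\end{abstract}
\maketitle

\section{Introduction}

We are concerned with three notions of removability for a compact set $E\subset\C$. The set is \textit{$S$-removable} if all conformal embeddings of $\C\setminus E$ into $\C$ are M\"obius maps. It is \textit{$CH$-removable} if all homeomorphisms of $\C$ that are conformal off $E$ are M\"obius maps. It is \textit{$W^{1,2}$-removable} if each continuous function on $\C$ that lies in $W^{1,2}(\C\setminus E)$ also lies in $W^{1,2}(\C)$. It is standard that $W^{1,2}$-removable sets are $CH$-removable and that the latter have area zero; see \cite{You}.

Sets of length zero are $S$-removable and sets of $\sigma$-finite length are $CH$-removable. Neither condition is necessary, even up to a quasiconformal map of the plane, because there are $S$-removable sets of dimension $2$. Building on work of Ikonen--Romney \cite{IR}, Ntalampekos showed that the situation changes if the target may be a \textit{metric surface}, that is, a topological plane with a metric of locally finite Hausdorff $2$-measure.

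\begin{theorem}[{\cite[Theorems 1.2, 1.5, and 3.1]{N24}}]\label{t:old}
Let $E\subset\C$ be compact.
\begin{enumerate}[\upshape(a)]
\item $E$ is $S$-removable if and only if $\h^1(f(E))=0$ for some quasiconformal homeomorphism $f$ of $\C$ onto a metric surface. In that case one can also have $\dim_\h f(E)=0$.
\item If $f(E)$ has $\sigma$-finite $\h^1$-measure for some such $f$, then $E$ is $CH$-removable.
\end{enumerate}
\end{theorem}

He asked whether the converse of (b) holds, even for totally disconnected sets. Our main result identifies the sets that satisfy the hypothesis of (b).

\begin{theorem}\label{t:main}
For a compact set $E\subset\C$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $E$ is $W^{1,2}$-removable.
\item There is a $1$-quasiconformal homeomorphism $f$ of $\C$ onto a metric surface such that $f(E)$ is the union of countably many Lipschitz images of compact subsets of $\R$ and a set of Hausdorff dimension zero.
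\item There is a quasiconformal homeomorphism $f$ of $\C$ onto a metric surface such that $f(E)$ has $\sigma$-finite $\h^1$-measure.
\end{enumerate}
\end{theorem}

Finite length cannot be required in (iii), since each homeomorphic image of the removable set $(\{0\}\cup\{1/n:n\in\N\})\times[0,1]$ has infinite length.

The closest recent work is \cite{N26}. There Ntalampekos proves that $E$ is $W^{1,2}$-removable if and only if it is CNED, meaning that the modulus of the curves joining two continua is unchanged if one keeps only the curves that meet $E$ in a countable set. He also shows that this can be tested on totally disconnected compact subsets. For such sets OpenAI \cite[Theorem 5.1]{OAI} has announced that $CH$-removability implies $W^{1,2}$-removability. The combination is \cite[Theorem 1.5]{N26}: \textit{a compact planar set is $CH$-removable if and only if it is $W^{1,2}$-removable}. Thus Theorem \ref{t:main} answers the above question for all compact sets.

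\begin{corollary}\label{c:ch}
A compact set $E\subset\C$ is $CH$-removable if and only if some quasiconformal homeomorphism of $\C$ onto a metric surface maps $E$ to a set of $\sigma$-finite $\h^1$-measure.
\end{corollary}

The ``only if'' part of this corollary is the one statement of the paper that depends on the preprints \cite{N26,OAI}.

The \textit{geometric quasiconformal dimension} of $E$, introduced in \cite{N24}, is the infimum of $\dim_\h f(E)$ over all maps $f$ as in Theorem \ref{t:old}. By that theorem it never lies in $(0,1)$. It is suggested in \cite{N24} that it is at most $1$ for $CH$-removable sets. We show that this bound holds for every compact set of area zero.

\begin{theorem}\label{t:null}
Let $E\subset\C$ be a compact set of area zero, and let $h\colon[0,\infty)\to[0,\infty)$ be continuous and increasing with $\liminf_{t\to0}h(t)/t=0$. Then there is a $1$-quasiconformal homeomorphism $f$ of $\C$ onto a metric surface such that $f(E)$ has Hausdorff measure zero with respect to the gauge $h$.
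\end{theorem}

The condition on $h$ is sharp by Theorem \ref{t:old}(a).

\begin{corollary}\label{c:dim}
The geometric quasiconformal dimension of a compact set $E\subset\C$ is $0$ if $E$ is $S$-removable, $2$ if $E$ has positive area, and $1$ otherwise. It is always attained.
\end{corollary}

For example, the standard Sierpi\'nski carpet has geometric quasiconformal dimension $1$, although its conformal dimension is larger than $1$.

In Section \ref{s:surfaces} we build metric surfaces from sequences of Sobolev functions and prove Theorem \ref{t:null} and Corollary \ref{c:dim}. The main implication of Theorem \ref{t:main} takes three steps. In Section \ref{s:plans} we use duality to find measures on curves whose crossings with $E$ have a $\sigma$-finite distribution. In Section \ref{s:levels} we turn these into Sobolev functions almost all of whose level sets meet $E$ in a countable set. In Section \ref{s:proof} we arrange that these functions vary on disjoint parts of $E$, and we assemble them into a metric.

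\section{Sobolev functions and metric surfaces}\label{s:surfaces}

\subsection{Sobolev functions}
After applying a similarity, we assume throughout that $E$ is a non-empty compact subset of the interior of $Q=[0,1]^2$. We write $x,y$ for the coordinate functions, $|A|$ for the Lebesgue measure of $A\subset\R$, and $|\gamma|$ for the trace of a curve. A \textit{cutoff} is a function $\theta\in C_c^\infty(\inter Q)$ with $0\le\theta\le1$ that equals $1$ near $E$. There are cutoffs converging pointwise to $\chi_E$.

Let $\B=C(Q)\cap W^{1,2}(\inter Q)$, with norm $\|u\|_\B=\|u\|_\infty+\|\nabla u\|_2$. We use the following standard facts.
\begin{enumerate}[label=(B\arabic*)]
\item $\B$ is a separable Banach space in which $C^\infty(\C)$ is dense.
\item\label{b:conv} If $u_n,u\in\B$, $u_n\to u$ uniformly, and $\limsup\|\nabla u_n\|_2\le\|\nabla u\|_2$, then $u_n\to u$ in $\B$.
\item\label{b:smooth} If $u\in C(\C)\cap W^{1,2}(\C\setminus E)$, there is a continuous $g\in W^{1,2}(\C)$ vanishing on $E$, with $\|g\|_\infty+\|\nabla g\|_2$ arbitrarily small, such that $u+g$ is smooth off $E$.
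\end{enumerate}
For \ref{b:conv}, note that the gradients converge weakly. For \ref{b:smooth}, run the Meyers--Serrin construction in $\C\setminus E$ with errors that are summable in both the uniform and the Sobolev norm.

\subsection{Quasiconformal maps}
The modulus $\md\Gamma$ of a curve family in a metric surface is the infimum of $\int\rho^2\,d\h^2$ over all Borel functions $\rho\ge0$ with $\int_\gamma\rho\,ds\ge1$ for each rectifiable $\gamma\in\Gamma$. A homeomorphism $f$ is \textit{$K$-quasiconformal} if $K^{-1}\md\Gamma\le\md f(\Gamma)\le K\md\Gamma$ for all $\Gamma$. See \cite{HKST} for upper gradients, the spaces $N^{1,2}$, and Fuglede's lemma.

By \cite[Theorem 1.1]{Wil}, if $f\colon\C\to X$ is $K$-quasiconformal, then $f$ and $f^{-1}$ are locally in $N^{1,2}$, and $f$ has a weak upper gradient $\rho_f$ with
\begin{equation}\label{e:williams}
\int(\varphi\circ f)\rho_f^2\le K\int_X\varphi\,d\h^2\quad\text{for all Borel }\varphi\ge0.
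\end{equation}
The next fact is known (see \cite{Raj}); we include the short argument.

\begin{lemma}\label{l:lusin}
If $f\colon\C\to X$ is quasiconformal and $A\subset Q$ is a Borel set with $\h^2(f(A))=0$, then $A$ has area zero.
\end{lemma}
\begin{proof}
Outside a family of modulus zero, each curve in $X$ is rectifiable, has length zero in $f(A)$, and $f^{-1}$ is absolutely continuous on it. By quasiconformality this applies to the image of almost every horizontal segment crossing $Q$. Such a segment meets $A$ in a set of length zero.
\end{proof}

\subsection{Construction of surfaces}

\begin{prop}\label{p:surface}
Suppose that $E$ has area zero and that $\{u_n\}_{n\ge1}\subset\B$ has subsequences converging to $x$ and to $y$. Then there are $c_n\in(0,1]$ with the following property. If $0<\e_n\le c_n$, there is a metric $d$ on $\C$ with
\begin{equation}\label{e:metric}
d(a,b)=\sup_{n\ge1}\e_n|u_n(a)-u_n(b)|\quad\text{for }a,b\in E,
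\end{equation}
such that, provided $\h^2_d(E)=0$, the space $X=(\C,d)$ is a metric surface and the identity $\C\to X$ is $1$-quasiconformal.
\end{prop}
\begin{proof}
Fix a cutoff $\theta$. Replace $u_n$ by $\theta u_n$ and then apply \ref{b:smooth} with error less than $1/n$. The new functions are defined on $\C$, smooth off $E$, and unchanged on $E$. Put $u_{-1}=(1-\theta)x$, $u_0=(1-\theta)y$, and $\e_{-1}=\e_0=1$. There are maps $F_k=(u_{-1}+u_{n_k},u_0+u_{m_k})$ converging uniformly to the identity with $DF_k-I\to0$ in $L^2(\C)$.

Choose $c_n$ so that $\sum_{n\ge1}c_n(\|u_n\|_\infty+\|\nabla u_n\|_2)<\infty$ and $\sum_{n\ge1}c_n|\nabla u_n|$ converges locally uniformly off $E$. Let $\omega=1+\sum_{n\ge-1}\e_n|\nabla u_n|$ off $E$ and $\omega=1$ on $E$. Then $\omega$ is locally square integrable and continuous off $E$. Let $d_\omega(a,b)\in[0,\infty]$ be the infimum of $\int_\gamma\omega\,ds$ over curves in $\C\setminus E$ from $a$ to $b$, let $\delta=\dist(\cdot,E)$, and set
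$$d(a,b)=\max\Big\{\sup_{n\ge-1}\e_n|u_n(a)-u_n(b)|,\ \min\{d_\omega(a,b),\delta(a)+\delta(b)\}\Big\}.$$
The triangle inequality holds because $|\delta(a)-\delta(b)|\le d_\omega(a,b)$. The functions $u_n$ separate points, so $d$ is a metric, and it satisfies \eqref{e:metric}. The identity $\C\to X$ is continuous. It is proper, and hence a homeomorphism, because $d(a,b)\ge|\delta(a)-\delta(b)|$. Near each point of $\C\setminus E$ we have $d=d_\omega$, so there the length and area elements of $X$ are $ds_d=\omega\,ds$ and $\omega^2\,dx\,dy$. Assume that $\h^2_d(E)=0$. Then $d\h^2_d=\omega^2\,dx\,dy$ on all of $\C$, and $X$ is a metric surface.

For almost every rectifiable curve $\gamma$ in $\C$ we have $\int_\gamma\omega\,ds<\infty$, and each $\e_nu_n$ satisfies the upper gradient inequality with $\omega$ on all subcurves. If a curve from $a$ to $b$ meets $E$, then its length is at least $\delta(a)+\delta(b)$. Hence $ds_d\le\omega\,ds$ on $\gamma$. So if $\rho$ is admissible for $\Gamma$ in $X$, then $\rho\omega$ is admissible in $\C$ for almost all of $\Gamma$. This gives $\md_\C\Gamma\le\md_X\Gamma$.

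Almost every rectifiable curve $\gamma$ in $X$ has length zero in $E$. Since $F_k$ is Lipschitz on $X$, it satisfies the upper gradient inequality on all subcurves of $\gamma$ with the function $\|DF_k\|/\omega$, where $\|\cdot\|$ is the operator norm. We have $(\|DF_k\|-1)/\omega\to0$ in $L^2(X)$. By Fuglede's lemma, $ds\le\omega^{-1}ds_d$ on almost every curve in $X$. As before, this gives $\md_X\Gamma\le\md_\C\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{t:null}}
The next lemma uses the contraction of strips from the solutions of Preiss and Matou\v sek to a problem of Laczkovich; see \cite{Mat,ACP}.

\begin{lemma}\label{l:strips}
If $E$ has area zero, there are Lipschitz maps $\psi_k\colon Q\to Q$ such that $\psi_k(E)$ lies in a finite union of rectifiable curves and $g\circ\psi_k\to g$ in $\B$ for each smooth $g$.
\end{lemma}
\begin{proof}
Cover $E$ by $m$ grid squares of side $r$, where $mr^2\to0$ as $r\to0$. Apply the Erd\H os--Szekeres theorem in the coordinates $x\pm y$. It shows that at least $\sqrt m$ of the centers lie on a graph $y=\varphi(x)$ or $x=\varphi(y)$ with $\varphi$ $1$-Lipschitz. In the first case consider
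$$(x,y)\mapsto(x,\operatorname{median}\{y-r,\varphi(x),y+r\});$$
the second case is symmetric. This map is $1$-Lipschitz in the maximum norm and moves points by at most $r$. It sends the selected squares into the graph, and each other square into a square of side $r$. Repeat the procedure with these remaining squares. Since $(m-\sqrt m)^{1/2}\le\sqrt m-1/2$, it ends after at most $2\sqrt m$ steps.

Let $\psi$ be the composition of these maps, followed by the nearest point projection onto $Q$. It sends $E$ into finitely many rectifiable curves and moves points of $Q$ by at most $2r\sqrt m$. Its coordinates have gradients of norm at most $1$, so by \ref{b:conv} they converge to $x$ and $y$ in $\B$ as $r\to0$. The chain rule completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:null}]
After adding $t^2$ to $h$, we may assume that $h(t)\ge t^2$. Let $G_n\subset\B^\N$ be the set of sequences such that $(u_1,\dots,u_n)(E)$ is covered by $M_n$ open coordinate cubes of side $r_n$, for some $M_n$ and $r_n<1/n$ with $M_nh(r_n)<1/n$. This set is open. It is also dense. Indeed, by Lemma \ref{l:strips} we can perturb $u_1,\dots,u_n$ so that the image of $E$ lies in finitely many rectifiable curves, and these are covered by $O(1/r)$ cubes of side $r$.

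The sequences that have subsequences converging to $x$ and $y$ form a residual set. By Baire's theorem one of them lies in every $G_n$. Apply Proposition \ref{p:surface} to it, with $\e_m$ so small that $2\e_m\|u_m\|_\infty\le r_n$ for all $n<m$. For each $n$, the set $E$ is covered by $M_n$ sets of $d$-diameter at most $r_n$. Thus it has measure zero for the gauge $h$. In particular $\h^2_d(E)=0$, as the proposition requires.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:dim}]
Theorem \ref{t:old}(a) settles the $S$-removable case and gives the lower bound $1$ otherwise. If $E$ has area zero, use Theorem \ref{t:null} with $h(t)=t/\log(e+1/t)$. If it has positive area, Lemma \ref{l:lusin} gives the lower bound $2$, which the identity attains.
\end{proof}

\section{Measures on curves}\label{s:plans}

In this section and the next, $E$ has area zero.

\subsection{Plans}
Following \cite{ADS}, a \textit{plan} is a finite Borel measure $\pi$ on $C([0,1],Q)$, concentrated on rectifiable curves, that has a \textit{barycenter} $b_\pi\in L^2(Q)$. The barycenter and the \textit{flow} $\phi_\pi$ are defined by
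$$\int\!\!\int_\gamma\rho\,ds\,d\pi=\int\rho\,b_\pi\quad\text{and}\quad\int\!\!\int_\gamma V\cdot d\gamma\,d\pi=\int V\cdot\phi_\pi$$
for Borel functions $\rho\ge0$ and continuous vector fields $V$. Note that $|\phi_\pi|\le b_\pi$. Let $\pi^0,\pi^1$ be the distributions of $\gamma(0),\gamma(1)$. Extending $\phi_\pi$ by zero to $\C$, we have
$$\partial\pi\coloneqq\pi^1-\pi^0=-\dv\phi_\pi.$$
We write $\|\mu\|$ for the total variation of a measure, $\mu^\pm$ for its positive and negative parts, and $\check\pi$ for the plan obtained by reversing the curves. By the Cauchy--Schwarz inequality, families of modulus zero are $\pi$-null. So $\pi$-almost every non-constant curve misses a given point and has length zero in $E$.

For a Borel set $A\subset E$, let $N(\gamma,A)$ be the number of parameters in $(0,\ell(\gamma))$ at which the arclength parametrization of $\gamma$ lies in $A$. Sets of curves such as $\{N(\gamma,A)\ge k\}$ are analytic, hence measurable. The \textit{crossing measure} of $\pi$ is
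$$\nu_\pi(A)=\int N(\gamma,A)\,d\pi(\gamma).$$
We call $\pi$ \textit{tame} if $\nu_\pi$ is $\sigma$-finite, and \textit{good} if in addition $\pi^0(E)=\pi^1(E)=0$. Both properties are preserved by finite sums, reversal, and multiplication by bounded non-negative functions. If $\alpha\le\pi^0$ and $\beta\le\pi^1$ are positive measures, the \textit{part of $\pi$ from $\alpha$ to $\beta$} is the plan with density $\frac{d\alpha}{d\pi^0}(\gamma(0))\frac{d\beta}{d\pi^1}(\gamma(1))$ with respect to $\pi$.

Let $\lambda_0$ and $\lambda_1$ be the length measures on the bottom and top sides of $Q$. The goal of the section is the following result.

\begin{theorem}\label{t:plan}
If $E$ is $W^{1,2}$-removable, then for each $\e>0$ there is a good plan $\pi$ with $\pi^0\le\lambda_0$, $\pi^1\le\lambda_1$, $\|\pi\|>1-\e$, and $\|b_\pi\|_2<1+\e$.
\end{theorem}

We need a consequence of Smirnov's decomposition theorem \cite[Theorem C]{Smi}; see also \cite{San}.

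\begin{theorem}\label{t:smirnov}
If $\psi\in L^2(\C,\R^2)$ vanishes off $Q$ and $\dv\psi$ is a finite measure, then there is a plan $\pi$ on non-constant curves with $\partial\pi=-\dv\psi$ and $b_\pi\le|\psi|$.
\end{theorem}

If $\psi$ vanishes near $E$, then almost every curve of this plan misses $E$. So the plan is good and $\nu_\pi=0$.

\begin{lemma}\label{l:markov}
Let $\pi$ be a tame plan with $\partial\pi=\beta-\alpha$, where $\alpha,\beta$ are finite positive measures on $Q$. There is a tame plan $\kappa$ with $\kappa^0=\alpha$, $\kappa^1=\beta$, $b_\kappa\le b_\pi$, and $\nu_\kappa\le\nu_\pi+\pi^0|_E$.
\end{lemma}
\begin{proof}
Constant curves take care of the common part of $\alpha$ and $\beta$, so assume that they are mutually singular. Then $\pi^0=\alpha+\tau$ and $\pi^1=\beta+\tau$ with $\tau\ge0$. Disintegrate $\pi=\int\pi_z\,d\pi^0(z)$ with respect to the initial point. Start at a point $z$ distributed according to $\alpha$ and follow a random curve with law $\pi_z$. At its terminal point $z'$, stop with probability $\frac{d\beta}{d\pi^1}(z')$, and otherwise repeat from $z'$.

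Let $\kappa_j$ be the distribution of the $j$th curve. If $\kappa_1+\dots+\kappa_j\le\pi$, then the initial points of the first $j+1$ curves have total distribution at most $\alpha+\tau$, so $\kappa_1+\dots+\kappa_{j+1}\le\pi$. By induction, $\sum_j\kappa_j\le\pi$. Since $\pi$ is finite, the process stops almost surely. The distribution of the stopping point is at most $\beta$ and has mass $\|\alpha\|=\|\beta\|$, so it equals $\beta$. The junction points have total distribution at most $\tau$. Let $\kappa$ be the distribution of the concatenated curve.
\end{proof}

\subsection{Moving the crossings}
A countable sum of $\sigma$-finite measures need not be $\sigma$-finite. The next lemma lets us make crossing measures almost mutually singular, which removes this difficulty.

\begin{lemma}\label{l:sparse}
Let $\pi$ be a good plan, $\sigma$ a finite Borel measure on $E$, and $\e>0$. There are a good plan $\kappa$ and a Borel set $S\subset E$ with
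$$\|\partial\kappa-\partial\pi\|<\e,\quad\|b_\kappa\|_2<\|\phi_\pi\|_2+\e,\quad\sigma(S)<\e,\quad\nu_\kappa(E\setminus S)<\e.$$
\end{lemma}
\begin{proof}
Choose a Borel set $A\subset E$ with $\nu_\pi(A)<\infty$ and $\sigma(E\setminus A)<\e/2$. Choose $m$ so that the integral of $N(\gamma,A)$ over $\{N(\gamma,A)>m\}$ is less than $\e$. Choose $p\in(0,1)$ with $p\,\sigma(E)<\e/4$, and put $M=p^{-m}$.

For $k\in\N$, partition $A$ into finitely many Borel cells of diameter less than $1/k$, and mark each cell independently with probability $p$. Let $S_k$ be the union of $E\setminus A$ and the marked cells. Then $\sigma(S_k)<\e$ with probability at least $1/2$. Set $H_k(\gamma)=1$ if $N(\gamma,A)>m$. Almost every other curve meets $j\le m$ cells; set $H_k(\gamma)=p^{-j}$ if all of them are marked and $H_k(\gamma)=0$ if not. Then $0\le H_k\le M$, the expectation of $H_k(\gamma)$ is $1$, and $\pi_k=H_k\pi$ is a good plan with $\nu_{\pi_k}(E\setminus S_k)<\e$.

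For $\pi\times\pi$-almost every pair $\gamma,\gamma'$ with $N(\gamma,A),N(\gamma',A)\le m$, the finite sets $|\gamma|\cap A$ and $|\gamma'|\cap A$ are disjoint. So $H_k(\gamma)$ and $H_k(\gamma')$ are independent for large $k$. By dominated convergence, the variance of $\int H_kG\,d\pi$ tends to $0$ for each $G\in L^1(\pi)$. Apply this to $G(\gamma)=\int_\gamma V\cdot d\gamma$ for a countable set of continuous fields $V$ that is dense in $L^2$. Since $|\phi_{\pi_k}|\le Mb_\pi$, we can fix the markings so that $\sigma(S_k)<\e$ for all $k$ and $\phi_{\pi_k}\to\phi_\pi$ weakly in $L^2$.

We use $\pi_k$ only near $E$. Fix a cutoff $\theta$ with
\begin{equation}\label{e:theta}
M\|\theta b_\pi\|_2<\e/2\quad\text{and}\quad M\int\theta\,d(\pi^0+\pi^1)<\e/2.
\end{equation}
For $t\in(0,1)$, replace $\gamma$ by its restrictions to the closures of the components of $\{\theta\circ\gamma>t\}$. The number of these pieces has integral in $t$ at most $1+\|\nabla\theta\|_\infty\ell(\gamma)$. Summing over the pieces and integrating with respect to $dt\,d\pi_k$, we obtain a good plan $\pi_k'$ with barycenter $\theta b_{\pi_k}$, flow $\theta\phi_{\pi_k}$, and crossing measure $\nu_{\pi_k}$.

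The functions $g_k=\nabla\theta\cdot(\phi_{\pi_k}-\phi_\pi)$ tend weakly to $0$ in $L^2$. So the solutions $v_k\in W^{2,2}(\C)$ of $v_k-\Delta v_k=g_k$ tend to $0$ weakly in $W^{2,2}(\C)$ and strongly in $W^{1,2}(\inter Q)$. Take $\zeta\in C_c^\infty(\inter Q\setminus E)$ equal to $1$ on the support of $\nabla\theta$. The field $(1-\theta)\phi_\pi+\zeta\nabla v_k$ vanishes near $E$ and its divergence is a finite measure. Let $\kappa$ be the sum of $\pi_k'$ and the plan given by Theorem \ref{t:smirnov} for this field. Then $\kappa$ is good, $\nu_\kappa=\nu_{\pi_k}$, and
\begin{align*}
b_\kappa&\le M\theta b_\pi+|\phi_\pi|+|\zeta\nabla v_k|,\\
\partial\kappa-\partial\pi&=-\dv\big(\theta(\phi_{\pi_k}-\phi_\pi)+\zeta\nabla v_k\big)=\theta(\partial\pi_k-\partial\pi)-\zeta v_k-\nabla\zeta\cdot\nabla v_k.
\end{align*}
By \eqref{e:theta}, the conclusion holds with $S=S_k$ when $k$ is large.
\end{proof}

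\subsection{Proof of Theorem \ref{t:plan}}
Let $\mathcal C$ be the set of signed measures $\mu\in C(Q)^*$ such that for each $\e>0$ there is a tame plan $\pi$ with $\|\partial\pi-\mu\|<\e$ and $\|b_\pi\|_2<1+\e$. This set is convex and symmetric. The next statement is a counterpart for plans of the lower semicontinuity result \cite[Lemma 2.4]{N26}, which concerns single curves and is also proved by an infinite concatenation.

\begin{prop}\label{p:closed}
The set $\mathcal C$ is weak$^*$ closed.
\end{prop}
\begin{proof}
By the Krein--\v Smulian theorem and the separability of $C(Q)$, it suffices to show that $\mathcal C$ contains the weak$^*$ limit $\mu$ of any bounded convergent sequence in $\mathcal C$.

\smallskip
\textit{Step 1: A limiting flow.}
There is a sequence of tame plans $\pi$ along which $\partial\pi$ is bounded and converges weak$^*$ to $\mu$, and $\limsup\|b_\pi\|_2\le1$. By Lemma \ref{l:markov}, applied to the Jordan decomposition of $\partial\pi$, we may assume that their masses are bounded. Discard the constant curves, and remove from both ends of each other curve $\gamma$ a piece of length $t\ell(\gamma)$. By Fubini's theorem the resulting plan is good for almost every $t\in(0,1/2)$. If $t\to0$ along the sequence, the preceding properties persist.

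By weak compactness and Mazur's lemma, after passing to convex combinations the flows converge in $L^2$ to a field $\phi$. We have $\|\phi\|_2\le1$, $\mu=-\dv\phi$, and
$$m\coloneqq\sup_{\delta>0}\,\inf\{\|\partial\pi\|:\pi\text{ is good and }\|\phi_\pi-\phi\|_2<\delta\}<\infty.$$
Fix $\e>0$ and let $\eta_n=2^{-n}\e$ for $n\ge1$. Choose a decreasing sequence $\delta_n\in(0,\eta_n)$ such that
\begin{equation}\label{e:minimal}
\|\partial\pi\|>m-\eta_n\quad\text{for every good $\pi$ with }\|\phi_\pi-\phi\|_2<4\delta_n.
\end{equation}
Choose good plans $\pi_n$ with $\|\phi_{\pi_n}-\phi\|_2<\delta_n$ such that $\mu_n=\partial\pi_n$ satisfies $\|\mu_n\|<m+\eta_n$. Then $\mu_n\to\mu$ weak$^*$. The masses $\|\mu_n^+\|=\|\mu_n^-\|$ lie within $\eta_n/2$ of $m/2$.

\smallskip
\textit{Step 2: Connecting consecutive terms.}
We define good plans $\kappa_n$ and sets $S_n$ inductively. Let $\sigma_n$ be a finite measure with the same null sets as $\sum_{k<n}\nu_{\kappa_k}$. Apply Lemma \ref{l:sparse} to $\pi_{n+1}+\check\pi_n$, $\sigma_n$, and $\delta_n$. This gives
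$$\partial\kappa_n=\mu_{n+1}-\mu_n+e_n,\qquad\|e_n\|<\delta_n,\qquad\|b_{\kappa_n}\|_2<3\delta_n,$$
together with $\sigma_n(S_n)<\delta_n$ and $\nu_{\kappa_n}(E\setminus S_n)<\delta_n$. We take the sequence $\sigma_n$ to be increasing. By the Borel--Cantelli lemma, $\limsup S_n$ is then null for every $\nu_{\kappa_k}$. On $E\setminus\bigcup_{n\ge j}S_n$ the measure $\sum_{n\ge j}\nu_{\kappa_n}$ is finite and $\sum_{n<j}\nu_{\kappa_n}$ is $\sigma$-finite. Therefore
\begin{equation}\label{e:sigma}
\textstyle\sum_n\nu_{\kappa_n}\text{ is $\sigma$-finite.}
\end{equation}

By Lemma \ref{l:markov} we may assume, without increasing $b_{\kappa_n}$ or $\nu_{\kappa_n}$, that
$$\kappa_n^0=\mu_n^++\mu_{n+1}^-+e_n^-\quad\text{and}\quad\kappa_n^1=\mu_{n+1}^++\mu_n^-+e_n^+.$$
These measures do not charge $E$, and they split $\kappa_n$ into nine parts. Suppose that the part from $\mu_n^+$ to $\mu_n^-$ has mass $a$. Adding it to $\pi_n$ lowers $\|\partial\pi_n\|$ by $2a$ and changes the flow by less than $3\delta_n$. By \eqref{e:minimal}, $a<\eta_n$. Let $\kappa_{n,+}$ be the part from $\mu_n^+$ to $\mu_{n+1}^+$, and let $\kappa_{n,-}$ be the reversal of the part from $\mu_{n+1}^-$ to $\mu_n^-$. It follows that
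$$\kappa_{n,\pm}^0\le\mu_n^\pm,\qquad\kappa_{n,\pm}^1\le\mu_{n+1}^\pm,\qquad\|\kappa_{n,\pm}\|\ge\|\mu_n^\pm\|-2\eta_n.$$

\smallskip
\textit{Step 3: Concatenation.}
Fix a sign and start at a point $z_1$ distributed according to $\mu_1^\pm$. From $z_n$ continue with probability $(d\kappa_{n,\pm}^0/d\mu_n^\pm)(z_n)$, and otherwise discard the trajectory. To continue, follow a curve of $\kappa_{n,\pm}$ conditioned to start at $z_n$, and call its terminal point $z_{n+1}$. By induction, the distribution of $z_n$ is at most $\mu_n^\pm$, that of the $n$th curve is at most $\kappa_{n,\pm}$, and the mass discarded at step $n$ is at most $2\eta_n$.

Since $\sum\|b_{\kappa_n}\|_2<3\e$, almost every trajectory that is never discarded has finite length. It becomes a rectifiable curve when we add its limit point. Let $\Pi_\pm$ be the distribution of these curves and put $\Pi=\Pi_++\check\Pi_-$. Then $\|b_\Pi\|_2<3\e$. The junctions $z_n$ lie off $E$ almost surely, so $\nu_\Pi\le\sum\nu_{\kappa_n}$. By \eqref{e:sigma}, $\Pi$ is tame.

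Let $\alpha_{n,\pm}$ be the distribution of $z_n$ on the trajectories that are never discarded. It is at most $\mu_n^\pm$ and has mass at least $\|\mu_1^\pm\|-2\e$, so $\|\mu_n^\pm-\alpha_{n,\pm}\|\le3\e$. Moreover, $\alpha_{1,\pm}=\Pi_\pm^0$ and $\alpha_{n,\pm}\to\Pi_\pm^1$ weak$^*$. By the lower semicontinuity of the total variation,
$$\|\partial\Pi-(\mu-\mu_1)\|\le12\e.$$
Finally, Lemma \ref{l:sparse}, applied to $\pi_1$, gives a good plan $\kappa$ with $\|\partial\kappa-\mu_1\|<\e$ and $\|b_\kappa\|_2<1+2\e$. The tame plan $\pi=\kappa+\Pi$ satisfies $\|\partial\pi-\mu\|<13\e$ and $\|b_\pi\|_2<1+5\e$. Hence $\mu\in\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plan}]
Suppose that $\lambda_1-\lambda_0\notin\mathcal C$. By Proposition \ref{p:closed} and the bipolar theorem, there is $w\in C(Q)$ with $|\int w\,d\mu|\le1$ for all $\mu\in\mathcal C$ and $\int w\,d(\lambda_1-\lambda_0)>1$. By Theorem \ref{t:smirnov}, $\dv\psi\in\mathcal C$ for each $\psi\in C_c^\infty(\inter Q\setminus E,\R^2)$ with $\|\psi\|_2\le1$. Thus $w\in W^{1,2}(\inter Q\setminus E)$ and $\|\nabla w\|_2\le1$. Removability, applied to the product of $w$ with a cutoff, gives $w\in\B$. But then $\int w\,d(\lambda_1-\lambda_0)=\int_Q\partial_yw\le1$, a contradiction.

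So there is a tame plan $\pi$ with $\partial\pi=\lambda_1-\lambda_0+e$, $\|e\|<\e$, and $\|b_\pi\|_2<1+\e$. By Lemma \ref{l:markov} we may assume that $\pi^0=\lambda_0+e^-$ and $\pi^1=\lambda_1+e^+$. The part of $\pi$ from $\lambda_0$ to $\lambda_1$ has the required properties.
\end{proof}

\section{Countable level sets}\label{s:levels}

Let $\mathcal U$ be the set of $u\in\B$ such that $E\cap u^{-1}(t)$ is countable for almost every $t\in\R$.

\begin{theorem}\label{t:levels}
If $E$ is $W^{1,2}$-removable, then $\mathcal U$ is dense in $\B$.
\end{theorem}

\subsection{The pseudometric of a plan}
Let $\pi$ be a good plan on non-constant curves. As in the theory of spaces with measured walls, we use the curves to measure distance. For $a,b\in Q$ set
$$d_\pi(a,b)=\pi(\{\gamma:\text{no component of $Q\setminus|\gamma|$ contains both $a$ and $b$}\}).$$
This is at most the measure of the curves that meet the segment $[a,b]$. Since almost every curve misses a given point, $d_\pi$ is a continuous pseudometric. Let $\mathcal L_\pi$ be the set of functions on $Q$ that are $1$-Lipschitz for $d_\pi$. It is complete in the uniform metric.

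\begin{lemma}\label{l:gradient}
If $v\in\mathcal L_\pi$, then $v\in\B$ and $|\nabla v|\le b_\pi$.
\end{lemma}
\begin{proof}
Let $\gamma$ be parametrized by arclength. The points $z$ such that $[z,z+h]$ meets $\gamma$ form the image of the map $(s,t)\mapsto\gamma(s)-th$, $t\in[0,1]$, whose Jacobian is at most $|h|$. For $\varphi\in C_c^\infty(\inter Q)$ and small $h$, the area formula gives
$$\int|\varphi(z)|\,|v(z+h)-v(z)|\,dz\le|h|\int_0^1\!\!\int|\varphi(z-th)|\,b_\pi(z)\,dz\,dt.$$
Letting $h\to0$, we obtain $|\int v\,\partial_\xi\varphi|\le\int|\varphi|b_\pi$ for each unit vector $\xi$.
\end{proof}

The use of Baire category in the next lemma is in the spirit of Bate's work \cite{Bat}. The improvement of the Lipschitz constant in its proof has an analogue for little Lipschitz spaces; see \cite{Wea}.

\begin{lemma}\label{l:collapse}
Let $K\subset E$ be compact with $\nu_\pi(K)<\infty$. Then $|v(K)|\le100\,\nu_\pi(K)$ for all $v$ in a residual subset of $\mathcal L_\pi$.
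\end{lemma}
\begin{proof}
Write $d=d_\pi$ and $\nu=\nu_\pi$. Balls and Lipschitz constants refer to $d$. The set
$$L=\{z\in K:\nu(K\cap B(z,r))\le r/10\text{ for all }r>0\}$$
is compact. By the $5r$-covering lemma there are disjoint balls $B_i$ with radii $r_i<10\,\nu(K\cap B_i)$ such that the balls $5B_i$ cover $K\setminus L$. So $|v(K\setminus L)|\le\sum10r_i\le100\,\nu(K)$ for all $v\in\mathcal L_\pi$. The function $v\mapsto|v(L)|$ is upper semicontinuous. It therefore suffices to approximate a given $v\in\mathcal L_\pi$ by elements of $\mathcal L_\pi$ that take finitely many values on $L$.

We first do this on $L$ with Lipschitz constant $2$. Let $r>0$ and choose finitely many points $z_i\in L$ such that the balls $B(z_i,r)$ cover $L$. The compact set $L_i=\{z\in L:d(z_i,z)\le10r\}$ satisfies $\nu(L_i)\le r$. Since $\pi$ is good, the curves that meet $L_i$ have measure at most $r$. So $L_i$ has a Euclidean open neighborhood that is met by a family of measure at most $2r$. Delete this family from $\pi$ and let $d_i$ be the pseudometric of the remaining plan. Then $d-2r\le d_i\le d$. Also, $d_i(z_i,\cdot)$ is locally constant near $L_i$, so it takes finitely many values on $L_i$. Consider the $2$-Lipschitz function
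$$w(z)=\min_i\big(v(z_i)+2d_i(z_i,z)\big),\quad z\in L.$$
We have $w(z)\le v(z)+3r$, while the $i$th term is at least $v(z)+d(z_i,z)-4r$. Hence $|w-v|\le4r$, and the minimum is attained only at indices with $z\in L_i$. Thus $w(L)$ is finite.

Now fix $n\in\N$ and put $s_0=1$. Choose successively such functions $w_1,\dots,w_n$ and numbers $s_0>s_1>\dots>s_n>0$ so that $|w_i-v|\le s_{i-1}/n$ on $L$, and $w_i(a)=w_i(b)$ whenever $d(a,b)\le s_i$. If $d(a,b)>s_{i-1}$, then $|w_i(a)-w_i(b)|\le(1+2/n)d(a,b)$. For given $a,b\in L$, at most one index satisfies $s_i<d(a,b)\le s_{i-1}$. It follows that
$$\overline w=\frac{w_1+\dots+w_n}{n+3}$$
is $1$-Lipschitz on $L$. It has finite range, and $|\overline w-v|\le\delta\coloneqq(1+3\|v\|_\infty)/n$ on $L$. Extend $\overline w$ to an element of $\mathcal L_\pi$ by McShane's formula and truncate it between $v-\delta$ and $v+\delta$. This gives the required approximation.
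\end{proof}

\subsection{Proof of Theorem \ref{t:levels}}
Let $0<\e<1$. Let $\pi_1$ be the plan from Theorem \ref{t:plan}, and let $\pi_2$ be the analogous plan joining the left and right sides of $Q$. Since $\nu_{\pi_1}+\nu_{\pi_2}$ is $\sigma$-finite, it is concentrated on a union of compact sets $A_j\subset E$, $j\in\N$, of finite measure. Almost every curve misses $E\setminus\bigcup A_j$. By inner regularity, we can restrict $\pi_1$ and $\pi_2$ to compact families of such curves while keeping their masses above $1-\e$. Put $\pi=\pi_1+\pi_2$.

We claim that $\mathcal L_\pi$ lies in the closure of $\mathcal U$ in $\B$. The union $W$ of the curves in the two compact families is compact. Each $v\in\mathcal L_\pi$ is constant on the components of $Q\setminus W$, so $v(E\setminus\bigcup A_j)$ is countable. By Lemma \ref{l:collapse}, a residual set of functions $v\in\mathcal L_\pi$ satisfies $|v(A_j\cap D)|\le100\,\nu_\pi(A_j\cap D)$ for all $j$ and all closed dyadic squares $D$. For such $v$, Fatou's lemma gives
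$$\int_\R\#(A_j\cap v^{-1}(t))\,dt\le\liminf_{k\to\infty}\sum_{D\text{ of side }2^{-k}}|v(A_j\cap D)|\le400\,\nu_\pi(A_j)<\infty,$$
so $v\in\mathcal U$. Hence each $u\in\mathcal L_\pi$ is a uniform limit of functions $v_k\in\mathcal L_\pi\cap\mathcal U$. For a cutoff $\theta$, the functions $u+\theta(v_k-u)$ also lie in $\mathcal U$, and by Lemma \ref{l:gradient},
$$\limsup_{k\to\infty}\|\theta(v_k-u)\|_\B\le2\|\theta b_\pi\|_2.$$
The right side can be made arbitrarily small, which proves the claim.

Let $p_1(z)$ be the $\pi_1$-measure of the curves $\gamma$ such that no path in $Q\setminus|\gamma|$ joins $z$ to the left side of $Q$. Then $p_1\in\mathcal L_{\pi_1}$, so $\|\nabla p_1\|_2<1+\e$. We have $\int(\ell(\gamma)-1)\,d\pi_1\le2\e$, with a non-negative integrand. So outside a family of measure at most $2\e^{1/2}$, the curves have length at most $1+\e^{1/2}$. Each such curve stays within $2\e^{1/4}$ of the vertical line through its initial point, and separates the left side from the right side. Since $\|\lambda_0-\pi_1^0\|<\e$, we get $\|p_1-x\|_\infty\le5\e^{1/4}$. By \ref{b:conv}, $p_1\to x$ in $\B$ as $\e\to0$. In the same way we obtain $p_2\in\mathcal L_{\pi_2}$ with $p_2\to y$.

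If $g$ is smooth, then $g(p_1,p_2)$ is a constant multiple of an element of $\mathcal L_\pi$, so it lies in the closure of $\mathcal U$. It converges to $g$ in $\B$ as $\e\to0$. Thus $\mathcal U$ is dense.\qed

\section{Removable sets}\label{s:proof}

\subsection{Thin sets}
Call a compact set $K\subset E$ \textit{thin} if the functions $g$ with $|g(K)|=0$ are dense in $\B$. Since $g\mapsto|g(K)|$ is upper semicontinuous, they then form a residual set. Hence a compact set that is covered by countably many thin sets is thin. The next lemma is akin to Lusin type theorems for singular measures; compare \cite{Mar}.

\begin{lemma}\label{l:thin}
If $E$ has area zero, then each finite Borel measure $\sigma$ on $E$ is concentrated on a countable union of thin sets.
\end{lemma}
\begin{proof}
Let $\e>0$ and let $\{g_n\}$ be a dense sequence in $\B$. For each $n$, choose an integer $M>2^n\sigma(E)/\e$ and then a cutoff $\theta$ with $M\|\theta\nabla g_n\|_2<1/n$. For $\delta>0$ the open sets $(i\delta,(i+1)\delta)+M\delta\mathbb Z$, $0\le i<M$, are disjoint. So one of them, say $J$, satisfies $\sigma(g_n^{-1}(J))<2^{-n}\e$. The function $s(t)=M\int_0^t\chi_J$ is $M$-Lipschitz and $|s(t)-t|\le M\delta$. If $\delta$ is small, then
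$$\widetilde g_n=g_n+\theta\cdot(s\circ g_n-g_n)$$
satisfies $\|\widetilde g_n-g_n\|_\B<2/n$. It takes finitely many values on the compact set $K_n=E\setminus g_n^{-1}(J)$. The sequence $\{\widetilde g_n\}$ is dense, so $K=\bigcap K_n$ is thin. Moreover, $\sigma(E\setminus K)<\e$.
\end{proof}

\begin{lemma}\label{l:step}
Suppose that $E$ is $W^{1,2}$-removable. Let $K\subset E$ be thin, $g\in\B$, and $\e>0$. There are a thin set $Z\subset E\setminus K$, a function $v\in\B$, and a Lipschitz function $s\colon\R\to\R$ such that
\begin{enumerate}[\upshape(a)]
\item $u=s\circ v$ is locally constant on $E\setminus Z$ and $\|u-g\|_\B<\e$;
\item $Z$ is a countable union of compact sets on each of which $v$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta>0$. The conditions $\|v-g\|_\B<\eta$ and $|v(K)|<\eta$ define a non-empty open set. By Theorem \ref{t:levels} it contains some $v\in\mathcal U$. Let $I$ be a compact interval containing $0$ and $v(Q)$. Let $Y$ be a Borel set of full measure in $I\setminus v(K)$ such that $E\cap v^{-1}(t)$ is countable for all $t\in Y$.

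By the Lusin--Novikov theorem \cite[Theorem 18.10]{Kec}, $E\cap v^{-1}(Y)$ is a countable union of Borel sets $D_j$ on which $v$ is injective. Each map $A\mapsto|v(A\cap D_j)|$ is a finite Borel measure. By Lemma \ref{l:thin} and inner regularity, there are thin sets $C_{j,k}\subset D_j$ with $|v(D_j\setminus\bigcup_kC_{j,k})|=0$. Choose a compact set $T\subset Y$ that avoids these null sets and satisfies $|I\setminus T|<\eta$. The compact set $Z=E\cap v^{-1}(T)$ misses $K$ and is covered by the sets $C_{j,k}$. So it is thin and satisfies (b).

Let $s(t)=\int_0^t\chi_T$. Then $u=s\circ v$ is locally constant off $v^{-1}(T)$. We have $\|u-g\|_\infty<2\eta$ and $\|\nabla u\|_2\le\|\nabla g\|_2+\eta$. By \ref{b:conv}, (a) holds if $\eta$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
It is clear that (ii) implies (iii).

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
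Apply Lemma \ref{l:step} inductively, with $K=Z_1\cup\dots\cup Z_{n-1}$, $\e=1/n$, and $g$ equal alternately to $x$ and $y$. We obtain functions $u_n,v_n$ and pairwise disjoint compact sets $Z_n=\bigcup_jZ_{n,j}$, where each $Z_{n,j}$ is compact and $v_n$ is injective on it. We use Proposition \ref{p:surface} for the sequence $\{u_n\}$, imposing finitely many further upper bounds on each $\e_m$.

Let $\psi_{n,j}\colon v_n(Z_{n,j})\to Z_{n,j}$ be the inverse of $v_n$; it is continuous. For each $m$ the function $u_m\circ\psi_{n,j}$ is Lipschitz, say with constant $L_{m,n,j}$. Indeed, for $m=n$ it is a restriction of the function $s$ in the lemma, and for $m\ne n$ it is locally constant on a compact set. We require that $\e_mL_{m,n,j}\le1$ for $n,j\le m$. Then $\sup_m\e_mL_{m,n,j}<\infty$, so by \eqref{e:metric} each $\psi_{n,j}$ is Lipschitz as a map into $(\C,d)$.

It remains to treat $R=E\setminus\bigcup Z_n$. Choose $\delta_n$ decreasing to $0$ so that $\dist(Z_i,Z_j)>2\delta_n$ for $i<j\le n+1$. Here distances are Euclidean, and the distance to the empty set is infinite. Let
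$$F_n=\{z\in E:\dist(z,Z_1\cup\dots\cup Z_n)\ge\delta_n\}.$$
Each $z\in R$ lies in infinitely many of the sets $F_n$. Otherwise, for all large $n$ there is $i_n\le n$ with $\dist(z,Z_{i_n})<\delta_n$. The choice of $\delta_n$ forces $i_{n+1}=i_n$, and so $z$ lies in one of the closed sets $Z_i$, a contradiction.

The map $(u_1,\dots,u_n)$ is locally constant on the compact set $F_n$, so it takes a finite number $M_n$ of values there. Choose $r_n\in(0,1/n)$ with $M_nr_n^{1/n}\le2^{-n}$, and require that $2\e_m\|u_m\|_\infty\le r_n$ for $n<m$. Then $F_n$ is covered by $M_n$ sets of $d$-diameter at most $r_n$. For $q>0$ and $k>1/q$ we have
$$R\subset\bigcup_{n\ge k}F_n\quad\text{and}\quad\sum_{n\ge k}M_nr_n^q\le2^{1-k}.$$
Hence $R$ has Hausdorff dimension zero in the metric $d$. In particular, $\h^2_d(E)=0$, and Proposition \ref{p:surface} gives (ii).
\end{proof}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)}]
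By Lemma \ref{l:lusin}, $E$ has area zero. We first show that
\begin{equation}\label{e:jacobian}
\int_{Q\setminus E}(\partial_xw\,\partial_yu-\partial_yw\,\partial_xu)=0
\end{equation}
whenever $u\in\mathcal U$ and $w\in C_c(\inter Q)$ is smooth off $E$ with $\nabla w\in L^2(Q\setminus E)$. By the coarea formula, the left side is, up to sign, the integral over $t\in\R$ of the integral of $dw$ along the oriented reduced boundary of $\{u>t\}$. For almost every $t$ this set has finite perimeter, $|\nabla w|$ is integrable on its reduced boundary, and $E\cap u^{-1}(t)$ is countable. The oriented boundary of a bounded planar set of finite perimeter is a countable sum of rectifiable Jordan curves, without cancellation \cite{ACMM}. In our case these curves lie in $u^{-1}(t)\cup\partial Q$. On each of them $w$ is continuous, and it is locally Lipschitz off a countable closed set, with integrable derivative. So $w$ is absolutely continuous on the curve, and the integral of $dw$ around it vanishes. This proves \eqref{e:jacobian}.

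On a compact metric space with a finite Borel measure, each function in $N^{1,2}$ is an $L^2$-limit of Lipschitz functions that have upper gradients bounded in $L^2$ \cite{AGS}. Apply this to $y\circ f^{-1}$ on $(f(Q),\h^2)$. After truncating and passing to a subsequence, we get such Lipschitz functions $g_n\colon f(Q)\to[0,1]$ converging to $y\circ f^{-1}$ almost everywhere. By \eqref{e:williams}, the functions $u_n=g_n\circ f$ are bounded in $\B$. By Lemma \ref{l:lusin} they converge to $y$ almost everywhere, so $\nabla u_n\to\nabla y$ weakly in $L^2$. By Eilenberg's inequality, almost every level set of a Lipschitz function meets a given set of finite $\h^1$-measure in a finite set. Hence $u_n\in\mathcal U$.

Let $w\in C(\C)\cap W^{1,2}(\C\setminus E)$. By \ref{b:smooth} we may assume that $w$ is smooth off $E$. For $\varphi\in C_c^\infty(\inter Q)$, apply \eqref{e:jacobian} to $\varphi w$ and $u_n$, and let $n\to\infty$. We obtain $\int_{Q\setminus E}\partial_x(\varphi w)=0$. The same argument applies to $\partial_y$. Since $E$ has area zero, the distributional gradient of $w$ in $\inter Q$ is $\chi_{Q\setminus E}\nabla w$. Therefore $w\in W^{1,2}(\C)$.
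\end{proof}

\end{document}
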